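# Removing the basis error of quantum simulations of chemistry at a fixed number of qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum simulation of chemistry holds only a limited set of active orbitals on the device, and the omitted orbitals leave a basis error. The virtual quantum subspace expansion exchanges part of this error for measurements, but becomes exact only at exponential cost. Here we show that the whole error can be exchanged at polynomial cost. For $\eta$ electrons in a polynomially large box, with bounded nuclear charges and separated nuclei, we construct a register of $O(\eta\log\eta)$ qubits whose size does not depend on the target accuracy $\epsilon$. Measuring any antisymmetric state of this register $O((\eta/\epsilon)^{2+\nu})$ times, where $\nu>0$ is an arbitrarily small constant, gives an upper bound on the exact continuum ground state energy. For a suitable state the bound is tight to within $\epsilon$. The readout uses no ancillas and has logarithmic depth. We also give a version for arbitrary orbital bases, and show that the energy can be minimized in polynomial time under the usual overlap assumption.

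## I. Introduction

Electronic structure is among the most studied applications of quantum computers. Phase estimation [1] and the variational quantum eigensolver [2] both aim at correlated states that are too large for exact classical diagonalization. Both also act on a finite set of orbitals, the active space, so that even a perfect device returns an energy with a basis error.

This error falls slowly. For $N$ plane waves or grid points it is $O(1/N)$, a rate recently proved by Berry et al. [3]. Guaranteeing accuracy $\epsilon$ by this route takes a number of qubits that grows as $1/\epsilon$ in second quantization, and as $\eta\log(1/\epsilon)$ in first quantization with $\eta$ electrons [4].

Takeshita et al. [5] proposed to pay with measurements instead. Their virtual quantum subspace expansion (VQSE) recovers $k$-fold excitations out of the active space from its $(k+2)$-electron reduced density matrix (RDM). It is exact at $k=\eta$, where its cost is exponential. Optimal methods for measuring RDMs are now known [6,7], and many other corrections have been developed. They include second-order perturbation theory [8,9], truncated coupled-cluster downfolding [10], transcorrelated Hamiltonians [11], and phaseless quantum Monte Carlo guided by an active-space state [12,13]. Each leaves a bias that further measurements do not remove. Exact downfolding has recently been formulated as a quantum algorithm [14], but it queries the external space coherently.

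Here we show that measurements can remove the basis error entirely, at a cost polynomial in $\eta$ and $1/\epsilon$. To our knowledge, no earlier scheme has this guarantee on a register of fixed size. We replace the hierarchy of excitations by one expansion operator, the imaginary-time propagator of the full Hamiltonian, and sample it classically. Such sampling normally fails because of the fermion sign problem. However, a suitable active-space state has no component on any low-lying excited state, so only a very short propagation is needed. Our main result, Theorem 2, shows that this time can be made short enough for the sign problem to cost an arbitrarily small power of $\eta/\epsilon$.

Several ingredients are borrowed. That a large trial space speeds up projection is the principle of subspace iteration [15], correlation function Monte Carlo [16], and the generalized eigenvalue method of lattice field theory [17]. Nonunitary factors have been applied to quantum states by post-processing or sampling in Refs. [18–20]. What is added here is the use of the entire active Hilbert space as the trial space, two ancilla-free estimators of the full-space propagator, and the resulting cost bounds.

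## II. Background and Definitions

Let $H$ be the full Hamiltonian of $\eta$ electrons, in atomic units. It is either written in a large finite basis (Sec. IV) or posed in the continuum (Sec. V). Its ground state energy is $E_0$, and $\Phi$ is a normalized ground state. We take $E_0\le0$ throughout. In a finite basis this is arranged by subtracting any known upper bound. No spectral gap is assumed.

The device holds $N_A$ active spin orbitals. Let $P$ project onto the states with every electron in an active orbital, and let $Q=1-P$. A *reference* is a normalized antisymmetric state $\Psi$ with $P\Psi=\Psi$. A *shot* is one preparation and measurement of $\Psi$.

A subspace expansion chooses operators $O_i$ and minimizes the energy over the span of the states $O_i\Psi$. This requires the elements $\langle\Psi|O_i^\dagger O_j|\Psi\rangle$ and $\langle\Psi|O_i^\dagger HO_j|\Psi\rangle$. In VQSE the $O_i$ are excitations of rank at most $k$, and the elements follow from $N_A^{2(k+2)}$ RDM entries [5]. For fixed $k$ and $N_A\ge2\eta$, learning all these entries to precision $\epsilon$ by single-copy measurements takes $\Theta(\eta^{k+2}/\epsilon^2)$ shots, up to a logarithm [7]. For singles and doubles this is $\eta^4/\epsilon^2$.

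We need one property of the active space. Let $\Pi$ be the spectral projector of $H$ onto $[E_0,E_0+D)$. We say that the active space *covers the window* $(D,p)$, with $p>0$, if

$$
\|P\phi\|^2\ge p\quad\text{for every normalized }\phi\text{ with }\Pi\phi=\phi. \tag{1}
$$

This is much weaker than asking the active space to be accurate, and $p=1/2$ will suffice.

## III. All-Order Virtual Expansion

We use the single expansion operator $O=e^{-tH/2}$, which contains excitations of every rank. Its overlap element is

$$
S(t)=\langle\Psi|e^{-tH}|\Psi\rangle,
$$

and its Hamiltonian element is $-S'(t)$. For $\tau>0$ and $\tau'=\tau+1/D$, define

$$
\mathcal E(\Psi)=D\ln\frac{S(\tau)}{S(\tau')}=D\int_\tau^{\tau'}\frac{-S'(t)}{S(t)}\,dt. \tag{2}
$$

The integrand is the energy of the state $O\Psi$, so $\mathcal E(\Psi)\ge E_0$. Given estimates $\hat S$ of the two overlaps with error at most $\delta$, we report

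$$
\hat E=D\ln\frac{\hat S(\tau)+\delta}{\hat S(\tau')-\delta}, \tag{3}
$$

or $+\infty$ if the denominator is not positive.

**Lemma 1.** *Suppose the active space covers $(D,p)$. Then there is a reference*

$$
\Psi_\star=\alpha\Phi+\chi,\qquad \alpha\ge\sqrt p,\qquad \Pi\chi=0. \tag{4}
$$

*For $0<\epsilon\le D$, set*

$$
\delta=\frac{p\,\epsilon}{64D},\qquad \tau=\frac{\ln(1/\delta)}{D},\qquad\tau'=\frac{\ln(e/\delta)}{D}. \tag{5}
$$

*If both overlaps are estimated to within $\delta$, then $\hat E\ge E_0$ for every reference, and $\hat E\le E_0+\epsilon$ whenever $\|\Psi-\Psi_\star\|^2\le\delta$.*

We call an estimate with these two properties a *certified $\epsilon$-estimate*. The same state $\Psi_\star$ serves for every $\epsilon$.

*Proof.* By Eq. (1), $G=\Pi P\Pi$ is at least $p$ on the range of $\Pi$. As in the analysis of subspace iteration [15], consider $PG^{-1}\Phi$. Its image under $\Pi$ is $\Phi$, and its squared norm is $\langle\Phi|G^{-1}|\Phi\rangle\le1/p$. Normalizing it gives Eq. (4).

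For every reference, Eq. (3) gives $\hat E\ge\mathcal E\ge E_0$. Now let $\|\Psi-\Psi_\star\|^2\le\delta$ and put $K=H-E_0$. Then $|\langle\Phi|\Psi\rangle|\ge\sqrt p-\sqrt\delta\ge\sqrt p/2$, so

$$
S(t)\ge\langle\Psi|e^{-tK}|\Psi\rangle\ge p/4 .
$$

Using $\ln x\le x-1$ and $1-e^{-K/D}\le K/D$,

$$
\mathcal E-E_0\le D\,\frac{\langle\Psi|e^{-\tau K}(1-e^{-K/D})|\Psi\rangle}{\langle\Psi|e^{-\tau'K}|\Psi\rangle}\le\frac4p\,\langle\Psi|Ke^{-\tau K}|\Psi\rangle .
$$

The function $xe^{-\tau x}$ vanishes at $x=0$. Since $\tau D\ge1$, it is at most $D\delta$ for $x\ge D$ and at most $D$ everywhere. The positive quadratic form of $Ke^{-\tau K}$ is therefore at most $D\delta$ on each of $\Psi_\star$ and $\Psi-\Psi_\star$, and at most $4D\delta$ on their sum. Hence $\mathcal E-E_0\le16D\delta/p=\epsilon/4$.

The numerator and denominator of Eq. (3) have relative errors of at most $y=8\delta/p=\epsilon/(8D)$. Thus $\hat E-\mathcal E\le D\ln[(1+y)/(1-y)]\le4Dy=\epsilon/2$. ∎

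The propagation time is set by the window $D$, however small the spectral gap may be. It remains to measure $S(t)$ using only the active qubits.

## IV. Measurement in an Orbital Basis

We first treat the setting of Ref. [5], with an arbitrary finite basis and one qubit per active spin orbital. Because the Coulomb integrals are positive semidefinite, one can write

$$
H=\hat H_1+\tfrac12\sum_j\hat v_j^{\,2},
$$

where $\hat H_1$ and $\hat v_j$ are one-body operators with Hermitian matrices $H_1$ and $v_j$. Constants are absorbed into $\hat H_1$, since $\eta$ is fixed. Let $\Lambda$, $W$ and $\Delta>0$ satisfy

$$
\hat H_1\ge-\Lambda,\qquad PHP\le(E_0+W)P,\qquad QHQ\ge(E_0+\Delta)Q .
$$

Here $\Delta$ bounds the energy needed to keep at least one electron outside the active space. A positive $\Delta$ exists unless some ground state is orthogonal to every reference.

**Theorem 1.** *Let $\epsilon\le\Delta/2$ and $\delta=\epsilon/[768(\Delta+W)]$. A certified $\epsilon$-estimate of the exact full-basis energy is obtained with probability $1-f$ from*

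$$
O\!\left((e/\delta)^{2+4\Lambda/\Delta}\log(1/f)\right)
$$

*shots. Each shot applies one orbital rotation to the $N_A$ qubits and measures their occupations.*

*Proof.* Take $D=\Delta/2$ and $K=H-E_0$. For normalized $\phi=\Pi\phi$,

$$
\sqrt\Delta\,(1-\|P\phi\|)\le\|K^{1/2}Q\phi\|\le\|K^{1/2}\phi\|+\|K^{1/2}P\phi\|\le\sqrt{\Delta/2}+\sqrt W\,\|P\phi\| .
$$

Solving for $\|P\phi\|$ gives Eq. (1) with $p=\Delta/[24(\Delta+W)]$. Equation (5) then gives the stated $\delta$.

For a one-electron matrix $J$, let $\Gamma(J)$ be the operator that applies $J$ to every electron. As in auxiliary-field Monte Carlo [21], draw independent uniform signs $g_{aj}$ and form the full-basis matrix

$$
J=\prod_{a=1}^n e^{-tH_1/n}\exp\Big(i\sqrt{t/n}\sum_jg_{aj}v_j\Big).
$$

Each of the $n$ factors of $\Gamma(J)$ has norm at most $e^{t\Lambda/n}$, as does $e^{-tH/n}$. Let $\lambda=\|\hat H_1\|+(\sum_j\|\hat v_j\|)^2$ and $n\ge t\lambda$. Odd moments of the signs vanish, so the mean of each factor is $e^{-tH/n}+O(t^2\lambda^2/n^2)$. Therefore

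$$
\|\Gamma(J)\|\le e^{t\Lambda},\qquad \|\mathbb E\,\Gamma(J)-e^{-tH}\|=O(e^{t\Lambda}t^2\lambda^2/n).
$$

We choose $n$ to make this error at most $\delta/2$, which costs only classical time.

The virtual orbitals now drop out, because $P\Gamma(J)P=\Gamma(C)$, where $C$ is the active block of $J$. Take a singular value decomposition $C=U_1\,\mathrm{diag}(\sigma)\,U_2$ with $\sigma_1\ge\sigma_2\ge\cdots$. Then $\sigma_1\cdots\sigma_\eta=\|\Gamma(C)\|\le e^{t\Lambda}$. If $\sigma_\eta=0$ we output zero. Otherwise we draw independent signs $z_j$, with mean $\sigma_\eta/\sigma_j$ for $j\le\eta$ and mean $\sigma_j/\sigma_\eta$ for $j>\eta$. For any set $I$ of $\eta$ orbitals,

$$
\mathbb E\Big[z_1\cdots z_\eta\prod_{j\in I}z_j\Big]=\prod_{j\le\eta,\ j\notin I}\frac{\sigma_\eta}{\sigma_j}\ \prod_{j>\eta,\ j\in I}\frac{\sigma_j}{\sigma_\eta}=\frac{\prod_{j\in I}\sigma_j}{\sigma_1\cdots\sigma_\eta},
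$$

since the two middle products have equally many factors. Consequently

$$
\Gamma(C)=\sigma_1\cdots\sigma_\eta\ \mathbb E\big[z_1\cdots z_\eta\,\Gamma(U)\big],\qquad U=U_1\,\mathrm{diag}(z)\,U_2 . \tag{6}
$$

The matrix $U$ is unitary. To measure $\Gamma(U)$, rotate to the eigenorbitals of $U$, read the occupations, and multiply the occupied eigenvalues. Including the prefactors of Eq. (6) and taking the real part gives an output of modulus at most $e^{t\Lambda}\le(e/\delta)^{2\Lambda/\Delta}$. Its mean is within $\delta/2$ of $S(t)$. Hoeffding's inequality and Lemma 1 complete the proof. ∎

The rotation has linear depth [22] and is the same type of circuit used for optimal RDM measurement [6,7]. The cost is polynomial when $\Lambda=O(\Delta)$. However, $\Lambda$ contains the self-repulsion of each electron, which diverges as the basis becomes complete. That limit needs a different estimator.

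## V. Complete Basis Set Limit

We now take $H=T+V$ in the continuum, in the box $[0,L]^3$ with Dirichlet walls. Here $T=-\frac12\sum_i\nabla_i^2$ and

$$
V=-\sum_{i,I}\frac{Z_I}{|r_i-R_I|}+\sum_{i<j}\frac1{|r_i-r_j|}+\sum_{I<J}\frac{Z_IZ_J}{|R_I-R_J|}.
$$

The nuclei have charges $1\le Z_I\le Z$, total charge $Z_{\rm tot}$, and separations at least $R$. The condition $E_0\le0$ now says that the total energy is not positive. Define

$$
\zeta=2Z+1,\qquad B=\eta\,(\zeta^2+3\zeta/R).
$$

Divide the box into cubes of side $h=L/2^\ell$. The active orbitals are the normalized indicator functions of these cubes, with either spin. A reference is stored in first quantization on $\eta(3\ell+1)$ qubits. It is discontinuous and has infinite kinetic energy, but Eq. (2) involves only the smoothed states $e^{-tH/2}\Psi$.

**Theorem 2.** *Fix $0<\kappa\le1/3$, and put $D=B/\kappa^2$ and $\ell=\lceil\log_2(L\sqrt D)\rceil$. This active space covers $(D,1/2)$. For every $\epsilon\le D$, a certified $\epsilon$-estimate of the exact continuum energy is obtained with probability $1-f$ from*

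$$
O\!\left((D/\epsilon)^{2+4\kappa}\log(1/f)\right)
$$

*shots. The readout uses no ancillas and has depth $O(\ell+\log\eta)$ with all-to-all connectivity. The classical time per shot is polynomial in $\eta$, $Z_{\rm tot}$, $\ell$, $D$ and $1/\epsilon$.*

For fixed $Z$, $R$ and $\kappa$, we have $D=O(\eta)$. If $L$ is polynomial in $\eta$, the register has $O(\eta\log\eta)$ qubits at every accuracy, and the shot count is $O((\eta/\epsilon)^{2+4\kappa})$. The proof has five steps.

*Step 1: a lower bound that ignores antisymmetry.* Let $d(r)$ be the distance from $r$ to the nearest nucleus. Baxter's electrostatic inequality [23] implies that, when all nuclear charges equal $Z$,

$$
V\ge-\zeta\sum_i\frac1{d(r_i)}. \tag{7}
$$

The extension to unequal charges is standard. The potential is affine in each $Z_I$, so its minimum over $0\le Z_I\le Z$ occurs with every charge equal to $0$ or $Z$. Deleting nuclei can only increase $d$, so Eq. (7) still holds.

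In the ball of radius $R/2$ about each nucleus, let $F$ be the outward radial vector field of magnitude $1-2d/R$. Let $F=0$ elsewhere. Then $|F|\le1$, and $\nabla\cdot F=2/d-6/R$ inside the balls. Hence $2/d\le\nabla\cdot F+6/R$ everywhere. For a normalized function $\phi$ of any symmetry, integration by parts gives

$$
\langle\phi|\,d(r_i)^{-1}|\phi\rangle\le\|\nabla_i\phi\|+3/R .
$$

Combine this with Eq. (7) and $q\zeta\|\nabla_i\phi\|\le\frac12\|\nabla_i\phi\|^2+\frac12q^2\zeta^2$. For $q\ge2$, on functions of any symmetry,

$$
T+qV\ge-\eta\left(\frac{q^2\zeta^2}{2}+\frac{3q\zeta}{R}\right)\ge-\frac{q^2B}{2}. \tag{8}
$$

The case $q=2$ reads $H\ge T/2-B$. In particular, $E_0\ge-B$.

*Step 2: the grid covers the window.* A normalized $\phi=\Pi\phi$ has $\langle H\rangle\le D$, and so $\langle T\rangle\le2(B+D)$. The projector $P$ averages $\phi$ over each $3\eta$-dimensional cell of side $h$. The Poincaré constant of such a cell is $h/\pi$ in every dimension. Therefore

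$$
\|Q\phi\|^2\le\frac{h^2}{\pi^2}\|\nabla\phi\|^2\le\frac{4h^2(B+D)}{\pi^2}\le\frac{h^2D}{2}, \tag{9}
$$

where we used $B\le D/9$. Since $h^2D\le1$, Eq. (1) holds with $p=1/2$. By Lemma 1 it remains to estimate $S(t)$ to within $\delta=\epsilon/(128D)$, for $t\le\ln(e/\delta)/D$.

*Step 3: path weights.* Let $b_s$ be standard Brownian motion in $\mathbb R^{3\eta}$. The Feynman–Kac formula, which holds for Coulomb potentials [24], states that

$$
\big(e^{-t(T+qV)}\phi\big)(r)=\mathbb E\big[\mathbf 1_{\rm in}\,e^{-qA}\,\phi(r+b_t)\big],\qquad A=\int_0^tV(r+b_s)\,ds, \tag{10}
$$

where $\mathbf 1_{\rm in}$ indicates that all electrons stay in the box.

Write $r=h(x+u)$, with $x$ an integer vector and $u$ uniform in $[0,1)^{3\eta}$. The path ends in the cell $x+m$, where $m=\lfloor u+b_t/h\rfloor$ componentwise. The displacement $m$ does not depend on $x$, so it can be drawn before the register is measured. If $c(x)$ is the vector of spin amplitudes of the reference in cell $x$, then

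$$
S(t)=\mathbb E\sum_x c(x)^\dagger c(x+m)\,\mathbf 1_{\rm in}\,e^{-A}. \tag{11}
$$

To obtain a weight that is bounded and computable, draw $n$ independent uniform times $t_a\in[0,t]$ and replace $\mathbf 1_{\rm in}e^{-A}$ by

$$
w(x)=\omega\,\min\{e^{-\hat A},M\},\qquad \hat A=\frac tn\sum_{a=1}^nV(r+b_{t_a}),\qquad M=(e/\delta)^{2\kappa}. \tag{12}
$$

Here $\omega$ is the probability of staying in the box, conditioned on the positions at times $0,t_1,\dots,t_n,t$. It vanishes if one of these positions lies outside. Otherwise it is a product, over coordinates and consecutive times, of ratios of the Dirichlet to the free heat kernel on $[0,L]$, which are computed by the method of images. Using $\omega$ in place of $\mathbf 1_{\rm in}$ introduces no error, because $\hat A$ and $m$ depend only on the sampled positions.

*Step 4: the bias.* Capping weights is a familiar device in importance sampling [25], and here its error is controlled by Eq. (8). For $q\ge2$,

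$$
0\le e^{-A}-\min\{e^{-A},M\}\le M^{1-q}e^{-qA}.
$$

Let $|\Psi|$ denote the pointwise spinor norm of $\Psi$, which is a normalized scalar function. By Eqs. (10) and (8), the cap changes Eq. (11) by at most

$$
M^{1-q}\big\langle|\Psi|,\,e^{-t(T+qV)}|\Psi|\big\rangle\le M^{1-q}e^{tq^2B/2}.
$$

Choose $q=1+1/\kappa$. Then $tq^2B/2\le\frac12(1+\kappa)^2\ln(e/\delta)\le\ln(e/\delta)$, while $M^{1-q}=(e/\delta)^{-2}$. The error from the cap is thus at most $\delta/e$.

Next we bound the error from replacing $A$ by $\hat A$. For fixed $x$ and $s$, the electron positions in $h(x+u)+b_s$ are independent, each with density at most $h^{-3}$. Splitting the integral at distance $h$ shows that such a position $y$ satisfies $\mathbb E|y-y_0|^{-2}\le(4\pi+1)/h^2\le16/h^2$ for every point $y_0$. The nonconstant part of $V$ therefore has root mean square at most

$$
\bar V=4\eta(\eta+Z_{\rm tot})/h .
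$$

Given the path, $\hat A$ is an average of $n$ independent terms with mean $A$. Hence $\mathbb E|\hat A-A|\le t\bar V/\sqrt n$ for every $x$.

The function $\min\{e^{-A},M\}$ is $M$-Lipschitz in $A$, so the replacement changes Eq. (11) by at most

$$
\frac M2\int dr\ \mathbb E\Big[\big(|\Psi(r)|^2+|\Psi(r+b_t)|^2\big)\,|\hat A-A|\Big].
$$

The two terms are equal, because Brownian motion with a Lebesgue-distributed starting point is invariant under time reversal. Since $|\Psi|$ is constant on cells, the expression is at most $Mt\bar V/\sqrt n$. We take $n=\lceil(eMt\bar V/\delta)^2\rceil$, which is polynomial. The total bias is then at most $2\delta/e$.

*Step 5: the readout.* Having drawn $u$ and the path, we must estimate

$$
\sum_xw(x)\,\mathrm{Re}\,c(x)^\dagger c(x+m). \tag{13}
$$

Addition may be taken modulo $2^\ell$, because $w(x)=0$ whenever $x+m$ leaves the box. If $m\equiv0$, we measure $x$ and output $w(x)$.

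Otherwise, pick a coordinate $i$ with $m_i\not\equiv0$, and let $j$ be the position of the lowest nonzero bit of $m_i$. Call bit $j$ of $x_i$ the pivot. Adding $m$ always flips the pivot. For a uniformly random bit $\beta$, the pairs $\{x,x+m\}$ in which $x$ has pivot $\beta$ therefore partition the basis. We measure in the basis $(|x\rangle\pm|x+m\rangle)/\sqrt2$ and output $\pm w(x)$.

The outcome $(x,\pm)$ has probability $\frac12|c(x)\pm c(x+m)|^2$, and these two probabilities differ by $2\,\mathrm{Re}\,c(x)^\dagger c(x+m)$. Each $x$ has pivot $\beta$ with probability $1/2$, so the mean output is Eq. (13). The weight is computed classically, and only for the observed $x$.

The circuit for this measurement acts conditionally on the pivot being $1-\beta$. It subtracts $\lfloor m_i/2^{j+1}\rfloor+\beta$ from the bits of $x_i$ above the pivot, and subtracts the other components of $m$ from the other coordinates. This maps $|x+m\rangle$ to $|x\rangle$ with its pivot flipped. A Hadamard gate on the pivot and a measurement of all qubits follow.

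Each subtraction consists of a Fourier transform of depth $O(\ell)$, a layer of phase gates, and the inverse transform [26]. Only the phase gates need to be controlled. This takes single-qubit rotations and two fan-out gates from the pivot. A fan-out is one CNOT conjugated by a binary tree of CNOTs on its targets, and so has depth $O(\log(\eta\ell))$ without ancillas. The total depth is $O(\ell+\log\eta)$.

Every output lies in $[-M,M]$. By Hoeffding's inequality, $O(M^2\delta^{-2}\log(1/f))$ shots bring the statistical error below $\delta/4$ at both times. Since $2/e+1/4<1$, Lemma 1 applies, and Theorem 2 follows. ∎

In an antisymmetric state the registers of any two electrons are correlated. By a light-cone argument, a unitary circuit preparing such a state from a product state already has depth $\Omega(\log\eta)$ when $\ell=O(\log\eta)$. The readout then increases the total depth by at most a constant factor.

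## VI. Relaxation of the Reference

The state $\Psi_\star$ is generally not the ground state of a bare active-space Hamiltonian. As with a downfolded or transcorrelated Hamiltonian [10,11], the reference must be optimized against the corrected energy. A variational search can use $\hat E$ directly, since it is an upper bound for every trial state, but such a search has no guaranteed running time. On a fault-tolerant device, the overlap assumption of phase estimation does give a guarantee.

**Theorem 3.** *In the setting of Theorem 2, take instead $\ell=\lceil\log_2(9L\sqrt D/\gamma)\rceil$ and $\delta=\gamma\epsilon/(128D)$, with $\tau$ and $\tau'$ as in Eq. (5). Suppose a reference $g$ with $|\langle g|\Phi\rangle|\ge\gamma$ can be prepared. For each $E\in[-B,0]$ there is a test with the following properties, up to any inverse-polynomial error. If $E\le E_0$, it rejects. If $E\ge E_0+\epsilon$, it accepts and leaves the register in a reference with $\mathcal E<E$. It uses polynomially many gates and preparations of $g$, and polylogarithmically many work qubits.*

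The bounds are in terms of $1/\gamma$ and the parameters of Theorem 2. Bisection over $E$ then determines $E_0$ to within $2\epsilon$.

*Proof.* Let $\theta(y)=e^{-\tau y}-e^{-\tau'y}$ and $X=P\,\theta(H-E)\,P$. By Eq. (2), $\langle\Psi|X|\Psi\rangle<0$ exactly when $\mathcal E(\Psi)<E$.

Let $Y_t$ be the random observable measured in Step 5, so that $\|Y_t\|\le M$. Put

$$
\tilde X=e^{\tau E}\,\mathbb E\,Y_\tau-e^{\tau'E}\,\mathbb E\,Y_{\tau'} .
$$

This operator commutes with permutations of the electrons, by Eq. (13) and the symmetry of the path distribution. Step 4 holds for every state and for the present $h$ and $\delta$. Since $E\le0$, it gives $\|\tilde X-X\|\le2\delta$.

If $E\le E_0$, then $X\ge0$ and $\tilde X\ge-\epsilon/(64D)$.

Now let $y=E-E_0\in[\epsilon,B]$, and set $a=-\theta(-y)\ge e^{\tau y}\epsilon/D$. On the spectral support of $\chi$ we have $0\le\theta(H-E)\le e^{\tau y}\delta\le a$. Equation (9) and Lemma 1 give $\|\chi\|\le\gamma/12$ and $\alpha\ge11/12$. Because $\theta(H-E)+a$ annihilates $\Phi$,

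$$
\|(\tilde X+a)\Psi_\star\|\le2a\|\chi\|+2\delta\le a\gamma/5 .
$$

The component of $\Psi_\star$ on eigenvalues of $\tilde X$ above $-a/2$ therefore has norm at most $2\gamma/5$. Also $|\langle g|\Psi_\star\rangle|\ge\alpha\gamma-\|\chi\|\ge5\gamma/6$. It follows that the component of $g$ on eigenvalues at most $-a/2\le-\epsilon/(2D)$ has norm at least $\gamma/3$.

The test runs phase estimation of $\tilde X$ on $g$ with resolution $\epsilon/(8D)$. It repeats this $O(\gamma^{-2})$ times, up to a logarithm, and accepts at the first outcome below $-\epsilon/(4D)$. This separates the two cases. On acceptance the register lies in the subspace where $\tilde X\le-\epsilon/(8D)$, on which $\langle X\rangle<0$.

It remains to simulate $\tilde X$, which is the mean of a random operator of norm at most $2M$. By Campbell's randomized product formula [27], composing $n_s$ independently sampled steps reproduces evolution for time $s$ with diamond-norm error $O(M^2s^2/n_s)$. Polynomially many steps therefore suffice.

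In each step, the circuit of Step 5 diagonalizes $Y_t$. We then compute $w(x)$, apply the corresponding phase, and uncompute. Both $\hat A$ and $\ln\omega$ are sums of polynomially many terms involving at most two electrons, so they can be accumulated term by term. With high probability over the classical draws, no separation appearing in $\hat A$ is smaller than an inverse polynomial for any $x$. Logarithmically many bits of precision, and hence polylogarithmically many work qubits, are enough. ∎

## VII. Discussion

Takeshita et al. showed that measurements can stand in for some of the orbitals missing from a quantum simulation. We have shown that they can stand in for all of them. Exactness costs exponentially many measured terms in VQSE, whereas Theorem 2 reaches the continuum energy with $O((\eta/\epsilon)^{2+4\kappa})$ shots. At fixed precision this grows more slowly with $\eta$ than the optimal cost of learning the 4-RDM alone [7]. The $O(1/N)$ error of a direct discretization [3] is replaced by one that vanishes at fixed $N$ as shots accumulate.

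The result has limits. The readout depth is small but not zero, and the reference has to be relaxed. The polynomial guarantee needs cells of side $h=O(\eta^{-1/2})$. For a small valence active space, Theorem 1 is still exact, but its exponent $\Lambda/\Delta$ can be large. If one estimates the error of a plain grid as $\eta h^3$, our grid is the coarser one when $\epsilon\lesssim\eta^{-1/2}$, up to constants. We have not optimized those constants or tested the method numerically. The energy obtained is that of the molecule in its box, which bounds the free-space energy from above.

The main open question is whether the cell size can be made independent of $\eta$. Equation (9) uses only the total kinetic energy, and does not exploit the local nature of basis error. An argument that did so might reach the continuum limit with an active space of fixed size per atom.
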